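# Quantile Treatment Effects and Bootstrap Inference under Covariate-Adaptive Randomization with Arbitrarily Many Strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper develops inference for quantile treatment effects under covariate-adaptive randomization without restricting the number of strata. For rules that act independently within strata, there may be more strata than units, and a positive fraction of the strata may lack a treated or a control unit. We adjust the inverse propensity score weighted estimator for empty cells and derive its Gaussian approximation uniformly over a compact set of quantile indexes. The weighted bootstrap is valid when the number of occupied strata is $o(n)$, and this range is sharp. We then construct a corrected bootstrap that is asymptotically exact for any number of strata. It requires neither knowledge of the assignment rule nor smoothness across strata. Under block randomization the correction extrapolates from larger strata to smaller ones, and a minimax lower bound shows that its logarithmic rate is essentially optimal.

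## 1 Introduction

Randomized experiments are commonly stratified on baseline covariates, and their results are often reported as quantile treatment effects (QTEs). Strata multiply quickly. A trial that stratifies 1,000 subjects by 50 sites, sex, and three age groups has 300 strata, many with only one or two subjects. For a fixed number of strata, Zhang and Zheng (2020) show that the inverse propensity score weighted (IPW) estimator of the QTE has a Gaussian limit that does not depend on the assignment rule, and that the weighted bootstrap reproduces this limit. How many strata can this procedure tolerate? What should be done with a stratum in which one arm is empty? Is non-conservative inference possible when a typical stratum has bounded size?

We answer these questions for an arbitrary distribution of the strata, which may change with the sample size $n$. The assignment rules covered include simple randomization, biased-coin designs, and block randomization. Rules with arbitrary dependence across strata are also covered, provided that they are balanced on average and rarely leave a cell empty.

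The sampling framework is that of Bugni, Canay, and Shaikh (2018, 2019), and the IPW quantile estimator goes back to Firpo (2007). Jiang, Phillips, Tao, and Zhang (2023) add regression adjustments and stratum-specific targets to the theory of Zhang and Zheng (2020), still with a fixed number of strata. Tao and Zhang (forthcoming) study QTEs under a broader class of assignment rules.

The closest work on many strata is Xin, Liu, and Ma (2024), who treat the average effect. Their limit theorem requires every cell to be nonempty, and their variance estimator requires two units in every cell. For equally likely strata, they verify the conditions of the limit theorem with $O(n^{c})$ strata, where $c<1/2$ under simple randomization and $c<1$ under block randomization. For finer stratifications they propose discarding or imputing incomplete strata. In matched designs, exact inference is obtained by pooling strata with nearby covariates, which relies on smoothness (Bai, Romano, and Shaikh, 2022; Jiang, Liu, Phillips, and Zhang, 2024). Zeng, Balakrishnan, Han, and Kennedy (2024) obtain minimax bounds for average effects with many discrete covariates in observational data.

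We add four results to this literature.

1. An adjusted IPW estimator is $\sqrt n$-consistent and asymptotically Gaussian, uniformly in the quantile index, for any number of strata (Theorem 3.1).
2. The weighted bootstrap is valid with $o(n)$ strata. It can over-reject whenever the number of strata is proportional to $n$ (Theorem 4.1).
3. A corrected bootstrap gives asymptotically exact tests and uniform confidence bands for any number of strata (Theorem 5.1). This is the main result.
4. Under block randomization, no procedure estimates the asymptotic variance with error $o(1/\log n)$. Our correction attains the rate $1/\log n$ up to an arbitrarily slowly growing factor (Theorem 5.2).

Several ingredients are borrowed. The decomposition of the estimation error follows Bugni, Canay, and Shaikh (2018) and Zhang and Zheng (2020). The adjustment for empty cells is a weighting-class adjustment, as used for survey nonresponse (Little, 1986). Bickel and Freedman (1984) observed that the bootstrap understates the variance in small sampling strata. Perturbing the quantile estimating equation follows Parzen, Wei, and Ying (1994) and Jiang et al. (2024). Extrapolation across occupancy counts originates with Good and Toulmin (1956), and we take the use of Chebyshev polynomials and moment matching from Wu and Yang (2019).

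Section 2 states the assumptions and Section 3 introduces the estimator. Sections 4 and 5 study the weighted and corrected bootstraps. Section 6 gives recommendations and Section 7 concludes. All proofs are in the appendix.

## 2 Setup and Notation

Unit $i$ has potential outcomes $Y_i(1)$ and $Y_i(0)$, treatment status $A_i\in\{0,1\}$, and stratum $S_i$. We observe $(Y_i,A_i,S_i)_{i\le n}$, where $Y_i=Y_i(A_i)$. The stratum takes values in a countable set, with $p(s)=\mathbb P(S_i=s)$. The law of $(Y_i(1),Y_i(0),S_i)$ may depend on $n$, and no condition is placed on $p(\cdot)$.

Write $\mathbf S=(S_i)_{i\le n}$ and $\mathbf A=(A_i)_{i\le n}$. The *cell* $(a,s)$ consists of the $n_a(s)$ units with $A_i=a$ and $S_i=s$, and $n(s)=n_0(s)+n_1(s)$. A stratum is *occupied* if $n(s)\ge1$, and $K$ is the number of occupied strata. Sums over $s$ run over occupied strata unless stated otherwise. We set $0/0=0$, and $C$ denotes constants that do not depend on $n$.

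**Assumption 1.** The vectors $(Y_i(1),Y_i(0),S_i)$, $i\le n$, are i.i.d. Given $\mathbf S$, the potential outcomes are independent of $\mathbf A$.

**Assumption 2.** The assignment rule satisfies (A) or (B).

(A) There are nonrandom targets $\pi_1(s)=1-\pi_0(s)$, bounded away from $0$ and $1$ uniformly in $s$ and $n$, such that for $a=0,1$,
$$
\sum_{s:\,n_a(s)=0}n(s)=o_p(\sqrt n),\qquad \sum_{s:\,n_a(s)\ge1}n_a(s)\Big(\frac{n(s)}{n_a(s)}-\frac1{\pi_a(s)}\Big)^2=o_p(n).
$$

(B) Given $\mathbf S$, the counts $n_1(s)$ are independent, and $n_1(s)$ is distributed as $k_m$ when $n(s)=m$. The laws of $k_1,k_2,\dots$ do not depend on $n$. For some $\pi\in(0,1)$ and all $m\ge1$,
$$
\mathbb E(k_m-\pi m)^4\le Cm^2,\qquad \mathbb P(k_m=0)<1,\qquad \mathbb P(k_m=m)<1 .
$$
In this case we put $\pi_1(s)=\pi_1=\pi$ and $\pi_0(s)=\pi_0=1-\pi$.

We make three comments. First, case (A) allows any dependence across strata. It is implied by Assumption 1.4 of Zhang and Zheng (2020) with their fixed strata, and by conditions (B2)–(B3) of Xin, Liu, and Ma (2024). Second, arbitrary rules need some restriction on empty cells: a rule that never treats a set of strata of probability $\varepsilon_n$ leaves the QTE undetermined to order $\varepsilon_n$. Third, case (B) is a property of the rule alone. It therefore holds for every distribution of the strata in the following examples.

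**Example 1 (SRS).** Under simple randomization, $k_m$ is binomial$(m,\pi)$, and (B) holds.

**Example 2 (BCD and WEI).** Efron's and Wei's biased coins, run separately in each stratum, treat the arms symmetrically and never favor the arm that is ahead. Let $x$ be the number treated so far minus half the number assigned, and let $e=\pm\frac12$ be its next increment. Then $x\,\mathbb E[e\mid\text{past}]\le0$, so
$$
\mathbb E[(x+e)^2\mid\text{past}]\le x^2+\tfrac14,\qquad \mathbb E[(x+e)^4\mid\text{past}]\le x^4+\tfrac32x^2+\tfrac1{16}.
$$
Induction and symmetry give (B) with $\pi=\frac12$.

**Example 3 (SBR).** Under stratified block randomization, with permuted blocks of fixed length or with $\pi m$ rounded at random, $k_m-\pi m$ is bounded and has mean zero. Hence (B) holds. Always rounding down is not covered by (B), because a unit that is alone in its stratum is then never treated.

Let $F_a$ and $q_a$ be the distribution and quantile functions of $Y_i(a)$. The target is $q(\tau)=q_1(\tau)-q_0(\tau)$ for $\tau$ in a compact set $\Upsilon\subset(0,1)$.

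**Assumption 3.** For $a=0,1$, $F_a$ is continuous. On a fixed neighborhood of $\Upsilon$, $q_a$ is differentiable, and the derivatives $q_a'$ are bounded and uniformly equicontinuous as $n$ varies.

When $F_a$ does not depend on $n$, it suffices that it have a density that is positive and continuous near $q_a(\Upsilon)$. Nothing is assumed about the conditional distributions within strata.

For random elements of $\ell^\infty(\Upsilon)$, we write $X_n\approx\mathcal B_n$ if the bounded Lipschitz distance between their laws tends to zero. We write $X_n\approx^*\mathcal B_n$ if this distance, computed from the conditional law of $X_n$ given the data, tends to zero in probability.

## 3 Estimation

Group the strata by size. Let $\mathcal C_m=\{s:n(s)=m\}$ and $K_m=|\mathcal C_m|$. Let $I_{a,s}=1\{n_a(s)\ge1\}$ and $K_{a,m}=\sum_{s\in\mathcal C_m}I_{a,s}$. For $S_i=s\in\mathcal C_m$, define
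$$
v_{a,s}=I_{a,s}\frac{K_m}{K_{a,m}},\qquad W_{a,i}=1\{A_i=a\}\,v_{a,s}\,\frac{n(s)}{n_a(s)},
$$
with both equal to zero when $I_{a,s}=0$. Thus the weight of an empty cell passes to the other strata of the same size. For weights $w=(w_i)$, let
$$
Q(w;\tau)=\inf\Big\{y:\sum_iw_i1\{Y_i\le y\}\ge\tau\sum_iw_i\Big\}.
$$
The estimator is $\hat q(\tau)=\hat q_1(\tau)-\hat q_0(\tau)$, where $\hat q_a(\tau)=Q(W_a;\tau)$. When no cell is empty, it is the usual IPW estimator.

To describe its covariance, let $U_i(a)=F_a(Y_i(a))$. For $t=(a,u)$ and $t'=(a',u')$ in $\mathcal T=\{0,1\}\times[0,1]$, put
$$
g_t(i)=u-1\{U_i(a)\le u\},\qquad \mu_t(s)=\mathbb E[g_t(i)\mid S_i=s],
$$
$$
c_{t,t'}(s)=1\{a=a'\}\operatorname{Cov}(g_t(i),g_{t'}(i)\mid S_i=s).
$$
Let $S=S_1$ and $N=n(S_1)$. Given $S$, the variable $N-1$ is binomial$(n-1,p(S))$.

In case (B), let $k_{1,m}=k_m$, $k_{0,m}=m-k_m$, and $r_{a,m}=\mathbb P(k_{a,m}\ge1)$. Define
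$$
\kappa_a(m)=\frac{m}{r_{a,m}^2}\,\mathbb E\frac{1\{k_{a,m}\ge1\}}{k_{a,m}},\qquad
\rho_{aa'}(m)=\frac{m\operatorname{Cov}(1\{k_{a,m}\ge1\},1\{k_{a',m}\ge1\})}{r_{a,m}\,r_{a',m}},
$$
and
$$
\Omega_n(t,t')=\mathbb E[\kappa_a(N)c_{t,t'}(S)]+\mathbb E\big[\rho_{aa'}(N)\operatorname{Cov}(\mu_t(S),\mu_{t'}(S)\mid N)\big]+\mathbb E[\mu_t(S)\mu_{t'}(S)].\tag{3.1}
$$
In case (A), use (3.1) with $1/\pi_a(S)$ in place of $\kappa_a(N)$ and with $\rho_{aa'}=0$.

**Theorem 3.1.** *Under Assumptions 1–3, $\sqrt n(\hat q-q)\approx\mathcal B_n$, where $\mathcal B_n$ is the centered Gaussian process on $\Upsilon$ with covariance kernel*
$$
\Sigma_n(\tau,\tau')=\sum_{a,a'\in\{0,1\}}(-1)^{a+a'}q_a'(\tau)\,q_{a'}'(\tau')\,\Omega_n\big((a,\tau),(a',\tau')\big).
$$

Two points deserve comment. First, $\mathbb EK/n=\mathbb E[1/N]$, so $K=o_p(n)$ is equivalent to $N\to\infty$ in probability. Since $\kappa_a(m)\to1/\pi_a$ and $\rho_{aa'}(m)\to0$, the kernel then agrees asymptotically with that in Theorem 3.2 of Zhang and Zheng (2020). When $K$ is proportional to $n$, the kernel generally depends on the assignment rule.

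Second, the factor $v_{a,s}$ matters even when $K=o(n)$. Under SRS, put probability $\frac12$ on one stratum in which $Y(1)$ is below its median. Spread the rest evenly over strata with $np(s)=c\log n$. A fraction of order $n^{-\pi c}$ of the units then lies in strata with no treated unit, and all of these units are above the median. Discarding them produces a bias that dominates $n^{-1/2}$ when $c<1/(2\pi)$.

## 4 Weighted Bootstrap

**Assumption 4.** The weights $\xi_i$ are i.i.d. from a fixed law and independent of the data. They are strictly positive, with mean one, variance one, and a finite fourth moment.

Let $n^w(s)$ and $n_a^w(s)$ be the sums of the $\xi_i$ over stratum $s$ and over cell $(a,s)$. For $S_i=s$, define
$$
W^w_{a,i}=1\{A_i=a\}\,v_{a,s}\,\xi_i\,\frac{n^w(s)}{n_a^w(s)},\qquad \hat q^w(\tau)=Q(W_1^w;\tau)-Q(W_0^w;\tau).
$$
When no cell is empty, this is the bootstrap recommended by Zhang and Zheng (2020). Like them, we define the bootstrap standard error as a bootstrap interquantile range divided by the corresponding standard normal range.

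**Theorem 4.1.** *Suppose Assumptions 1–4 hold.*

*(i) If $K=o_p(n)$, which is automatic in case (A), then $\sqrt n(\hat q^w-\hat q)\approx^*\mathcal B_n$.*

*(ii) Fix $\lambda\in(0,\infty)$, $\tau\in\Upsilon$, and any rule satisfying (B). Let $S_i$ be uniform on $\lceil n/\lambda\rceil$ values and independent of the potential outcomes. Let the $F_a$ be fixed with $q_a'(\tau)>0$, and let the $\xi_i$ be standard exponential. Then $\sqrt n(\hat q(\tau)-q(\tau))$ converges to $\mathcal N(0,V)$, and its bootstrap counterpart converges conditionally to $\mathcal N(0,V^w)$, with $0<V^w<V$. The Wald test with the weighted bootstrap standard error therefore over-rejects.*

The mechanism in (ii) is a loss of degrees of freedom. In a stratum with $k$ units in each arm, the bootstrap recovers on average a fraction $k/(k+1)$ of the variance. Rescaling cannot repair this in general, because a cell with one unit shows no within-cell variation at all.

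## 5 Corrected Bootstrap

Choose integers $\ell,d\ge2$ and put $D=\ell d$. Call a stratum *small* if $n(s)\le D$ and *large* otherwise. We apply the weighted bootstrap to the large strata and estimate the contribution of the small strata separately. That contribution is the kernel $\Omega_n^{\le}$ obtained by inserting $1\{N\le D\}$ into the three expectations in (3.1). The difficult ingredient is
$$
h_m(t,t')=\mathbb E[\mu_t(S)\mu_{t'}(S)1\{N=m\}].
$$

A direct estimate of $h_m$ needs two distinct units of one stratum, in arms $a$ and $a'$. In case (B), let $m_0\ge2$ be the smallest integer such that a stratum of any size $m\ge m_0$ contains such a pair with positive probability, for each $(a,a')$. The moment condition makes $m_0$ finite. It equals $2$ for SRS and for a nondegenerate biased coin. It equals $3$ for blocks of length two, where a stratum of size two never contains two treated units.

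For sizes below $\ell$ we extrapolate. With $T_d$ the Chebyshev polynomial of degree $d$, define
$$
\phi(z)=\frac{1-T_d(1-2z)}{2d^2z},\qquad P(x)=\Big(1-\phi\Big(\frac{x}{48D}\Big)\Big)^{\ell}=\sum_{l=\ell}^{D-\ell}\beta_lx^l,\qquad \gamma_{j,l}=\prod_{i=1}^{l}\frac{(j+i)(n-1)}{n-j-i}.
$$

In the following procedure, $t$ and $t'$ range over the grid $\mathcal T_J=\{0,1\}\times\{j/(J+1):1\le j\le J\}$.

1. For $t=(a,\tau)$, put $\hat g_t(i)=\tau-1\{Y_i\le\hat q_a(\tau)\}$. Let $\hat g_{t,s}$ be its average over cell $(a,s)$, or zero if the cell is empty. For $s\in\mathcal C_m$, set
$$
\hat\mu_{t,m}=\frac1{K_m}\sum_{s'\in\mathcal C_m}v_{a,s'}\hat g_{t,s'},\qquad \hat X_s(t)=m\big[\hat\mu_{t,m}+v_{a,s}(\hat g_{t,s}-\hat\mu_{t,m})\big].
$$

2. Let $\ell\le m\le D$. In each $s\in\mathcal C_m$ that has pairs $i\ne j$ with $A_i=a$ and $A_j=a'$, average $\hat g_t(i)\hat g_{t'}(j)$ over those pairs. Let $\hat h_m(t,t')$ be $mK_m/n$ times the mean of these stratum averages, or zero if there are none. For $2\le m<\ell$, set
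$$
\hat h_m=\sum_{l=\ell}^{D-\ell}\beta_l\,\gamma_{m-1,l}\,\hat h_{m+l}.
$$

3. Form
$$
\hat\Omega(t,t')=\frac1n\sum_{s\text{ small}}\hat X_s(t)\hat X_s(t')-\sum_{m=2}^D(m-1)\hat h_m(t,t').\tag{5.1}
$$
Let $\tilde\Omega$ be a positive semidefinite matrix nearest to $\hat\Omega$ in the maximum-entry norm $\|\cdot\|_{\max}$.

4. Independently of the $\xi_i$, draw $\eta^*\sim\mathcal N(0,\tilde\Omega)$ and interpolate it linearly in $\tau$. Let $W^*_{a,i}$ equal $W^w_{a,i}$ in large strata and $W_{a,i}$ in small strata. Put
$$
\hat q_a^*(\tau)=Q\big(W_a^*;\ \tau+n^{-1/2}\eta^*(a,\tau)\big),\qquad \hat q^*=\hat q_1^*-\hat q_0^*.
$$
The definition is arbitrary if the perturbed index leaves $(0,1)$, an event whose probability tends to zero.

**Assumption 5.** $D=o(\log n)$, $J\to\infty$, and $\ell^2\log J/d\to0$. In case (B), $\ell\ge m_0$ for large $n$.

The choice $\ell=\lceil(\log n)^{1/5}\rceil$ and $d=J=\lceil(\log n)^{1/2}\rceil$ satisfies Assumption 5 for every rule. Hence the rule need not be known.

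**Theorem 5.1.** *Under Assumptions 1–5,*
$$
\sqrt n(\hat q^*-\hat q)\approx^*\mathcal B_n .
$$
*Let $c^*_{1-\alpha}$ be the conditional $(1-\alpha)$-quantile of $\sup_\Upsilon|\hat q^*-\hat q|$. If $\liminf_n\sup_{\tau\in\Upsilon}\Sigma_n(\tau,\tau)>0$, then*
$$
\mathbb P\big(|\hat q(\tau)-q(\tau)|\le c^*_{1-\alpha}\text{ for all }\tau\in\Upsilon\big)\to1-\alpha .
$$
*At any $\tau$ with $\liminf_n\Sigma_n(\tau,\tau)>0$, the Wald test with the corrected bootstrap standard error has limiting null rejection probability $\alpha$.*

We note two features of this result. First, if there are no small strata, then $\eta^*=0$ and $\hat q^*=\hat q^w$. With a fixed number of strata, the procedure therefore coincides with that of Zhang and Zheng (2020) with probability tending to one.

Second, in a design with one treated and one control unit in every stratum, the variance cannot in general be estimated consistently without further assumptions. The theorem avoids this obstacle because stratum sizes are random. A stratum that received two units could have received five, so the larger strata carry information about the smaller ones. The next theorem measures that information.

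Let $\mathcal P$ be the following class of laws. The stratum takes finitely many values, and $Y(0)$ is uniform on $[0,1]$ and independent of $(S,Y(1))$. Given $S=s$, $Y(1)$ has density $1+\theta_s(2y-1)$ on $[0,1]$, with $\theta_s\in\{-1,0,1\}$. Every sequence in $\mathcal P$ satisfies Assumption 3 with $\Upsilon=\{\frac12\}$.

**Theorem 5.2.** *(i) Under Assumptions 1, 2(B), 3, and 5, on the grid $\mathcal T_J$,*
$$
\|\hat\Omega-\Omega_n^{\le}\|_{\max}\le\frac{48\ell^2}{d}+O_p(n^{-1/4}).
$$
*If $\ell=m_0=2$, the first term can be dropped.*

*(ii) Let treatment be assigned by permuted blocks of length two within strata. Let $\vartheta_n$ be either $\Sigma_n(\frac12,\frac12)$ or $\Omega_n^{\le}(t,t)$ with $t=(1,\frac12)$. There is $c>0$ such that*
$$
\liminf_{n\to\infty}\ \inf_{\hat\vartheta}\ \sup_{\mathcal P}\ \mathbb P\Big(|\hat\vartheta-\vartheta_n|\ge\frac c{\log n}\Big)\ge\frac12,
$$
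*where the infimum is over all estimators.*

For the rule in (ii), part (i) with $\ell=3$ gives the rate $1/d$ for any diverging $d=o(\log n)$. The slow convergence of the correction is therefore a property of the design.

## 6 Guidance for Practitioners

The weights $W_{a,i}$ need no tuning and change nothing when all cells are filled, so they can be used by default. When $K/n$ is small, the weighted bootstrap is justified even if some cells are empty. Otherwise it can understate the standard error, and the corrected bootstrap is the one with an asymptotic guarantee.

These guarantees are first-order. We have not optimized the constants in the extrapolation or studied its finite-sample performance. If many small strata are expected at the design stage, Theorem 5.2 gives a reason to consider a biased coin in place of blocks. With $m_0=2$, no extrapolation is needed and the correction is estimated at a polynomial rate.

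## 7 Conclusion

For rules that act independently within strata, asymptotically exact uniform inference on QTEs is possible whatever the number of strata. The weighted bootstrap suffices up to $o(n)$ strata, and the corrected bootstrap covers the whole range. We do not treat minimization or stratum-specific targets when empty cells are common. Nor do we claim that $\hat q$ is efficient when $K$ is proportional to $n$.

# Appendix

Almost surely $Y_i(a)=q_a(U_i(a))$, and $U_i(a)$ is uniform. Let $H_{a,s}$ be its distribution function given $S_i=s$, so that $\mu_t(s)=u-H_{a,s}(u)$. For an interval $\Delta$ and a distribution function $G$, let $G(\Delta)$ be the mass of $\Delta$. Let $\bar g_{t,s}$ be the average of $g_t(i)$ over cell $(a,s)$, or zero if the cell is empty. Let $\bar\mu_{t,m}$ be the average of $\mu_t(s)$ over $\mathcal C_m$.

Given $(\mathbf S,\mathbf A)$, the potential outcomes are independent across units, with laws determined by the strata. In case (B), the counts and cell outcomes of different strata are therefore independent given $\mathbf S$.

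Since $\mathbb E|g_{(a,u)}(i)-g_{(a,u')}(i)|\le2|u-u'|$, the three terms of (3.1) are Lipschitz uniformly in $n$. So are their restrictions to $\{N\le D\}$ and $\{N>D\}$. The associated Gaussian processes are thus uniformly tight. It suffices to prove each approximation along a further subsequence of any subsequence. By the Arzelà–Ascoli theorem, we may then assume that these kernels and the $q_a'$ converge uniformly.

## A Proof of Theorem 3.1

Let $Z_n(t)=n^{-1/2}\sum_iW_{a,i}g_t(i)$. Then $Z_n=Z^Y+Z^A+Z^S$, where
$$
Z^Y(t)=\frac1{\sqrt n}\sum_iW_{a,i}\big(g_t(i)-\mu_t(S_i)\big),\qquad Z^A(t)=\frac1{\sqrt n}\sum_sn(s)(v_{a,s}-1)\mu_t(s),
$$
and $Z^S(t)=n^{-1/2}\sum_i\mu_t(S_i)$. We show that these processes produce the three terms of (3.1).

**Step 1: $Z^Y$.** For $S_i=s$, define
$$
W^\circ_{a,i}=\frac{1\{A_i=a\}}{\pi_a(s)}\ \text{ in case (A)},\qquad W^\circ_{a,i}=\frac{1\{A_i=a\}\,n(s)}{r_{a,n(s)}\,n_a(s)}\ \text{ in case (B)}.\tag{A.1}
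$$
By Lemmas E.3 and E.4, $\sum_i(W_{a,i}-W^\circ_{a,i})^2=o_p(n)$. Lemma E.1(i), applied given $(\mathbf S,\mathbf A)$, lets us replace $W$ by $W^\circ$ in $Z^Y$ with a uniformly $o_p(1)$ error. We claim that for nonrandom $\varphi$ with $|\varphi|\le1$,
$$
\frac1n\sum_i(W^\circ_{a,i})^2\varphi(S_i)=\mathbb E[\kappa_a(N)\varphi(S)]+o_p(1),\qquad \max_iW^\circ_{a,i}=o_p(\sqrt n).\tag{A.2}
$$

In case (A), where $\kappa_a(N)$ means $1/\pi_a(S)$, this follows from Lemma E.3(iii) and the law of large numbers.

In case (B), the sums $\Gamma_s=\sum_{i:S_i=s}(W^\circ_{a,i})^2$ are independent given $\mathbf S$, with means $n(s)\kappa_a(n(s))$. Lemma E.4(ii) and the Cauchy–Schwarz inequality give $\mathbb E[|\Gamma_s-n(s)/\pi_a|\mid\mathbf S]\le C\sqrt{n(s)}$. Fix $M$ and consider $n^{-1}\sum_s\varphi(s)(\Gamma_s-\mathbb E[\Gamma_s\mid\mathbf S])$. Strata with $n(s)>M$ contribute at most $CM^{-1/2}$ in $L^1$, and the others contribute variance $O(1/n)$. Letting $n$ and then $M$ diverge, and using Lemma E.2(ii), gives the first claim.

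For the second claim, $W^\circ_{a,i}\le CM$ when $n(S_i)\le M$. Over the remaining strata, of which there are at most $n/M$, the sum of $(W^\circ_{a,i}-1\{A_i=a\}/\pi_a)^2$ has mean at most $Cn/M$. Hence $\mathbb P(\max_iW^\circ_{a,i}>\varepsilon\sqrt n)\le C/(M\varepsilon^2)+o(1)$, and $M$ is arbitrary.

Apply Lemma E.1(ii) given $(\mathbf S,\mathbf A)$, with $\zeta_i=W^\circ_{a,i}/\sqrt n$ and $G_i(u)=1\{U_i(a)\le u\}$. Its conditions follow from (A.2) with $\varphi(s)=H_{a,s}(\Delta)$. Taking $\varphi=c_{t,t'}$ identifies the conditional covariance with the first term of (3.1), up to $o_p(1)$.

**Step 2: $Z^A$.** In case (A), $\sup|Z^A|=o_p(1)$ by Lemma E.3(i). In case (B), let
$$
B_m(t)=\sum_{s\in\mathcal C_m}(I_{a,s}-r_{a,m})(\mu_t(s)-\bar\mu_{t,m}),\qquad \tilde Z^A(t)=\frac1{\sqrt n}\sum_m\frac{m}{r_{a,m}}B_m(t).
$$
If $K_{a,m}\ge1$, the sum $\sum_{s\in\mathcal C_m}(v_{a,s}-1)\mu_t(s)$ equals $(K_m/K_{a,m})B_m(t)$. Otherwise it equals $-K_m\bar\mu_{t,m}$, and $B_m=0$.

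Lemma E.1(i) gives $\mathbb E[\sup_uB_m^2\mid\mathbf S]\le CK_m(1-r_{a,m})$. Because $\inf_mr_{a,m}>0$,
$$
\mathbb E[K_m1\{K_{a,m}=0\}\mid\mathbf S]=K_m(1-r_{a,m})^{K_m}\le C(1-r_{a,m}).\tag{A.3}
$$
With Lemma E.4(i) and the Cauchy–Schwarz inequality, these bounds yield
$$
\mathbb E\sup_u|Z^A(a,u)-\tilde Z^A(a,u)|\le\frac C{\sqrt n}\sum_{m\le n}m(1-r_{a,m})=O\Big(\frac{\log n}{\sqrt n}\Big).
$$

Now apply Lemma E.1(ii) to $\tilde Z^A$ given $\mathbf S$. For $s\in\mathcal C_m$, take $\zeta_s=m(I_{a,s}-r_{a,m})/(r_{a,m}\sqrt n)$, and let $G_s$ be either $H_{a,s}$ or its average over $\mathcal C_m$. We have $\mathbb E[\zeta_s^2\mid\mathbf S]\le C/n$. Since $|\zeta_s|\le Cn(s)/\sqrt n$, at most $C\sqrt n/\varepsilon$ strata are large enough to allow $|\zeta_s|>\varepsilon$. This gives the Lindeberg condition. For either choice of $G_s$,
$$
\sum_s\mathbb E[\zeta_s^2\mid\mathbf S]\,G_s(\Delta)\le\frac Cn\sum_iH_{a,S_i}(\Delta)=C|\Delta|+o_p(1).
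$$

The conditional covariance of $\tilde Z^A$ is
$$
\sum_m\rho_{aa'}(m)\,\frac mn\sum_{s\in\mathcal C_m}(\mu_t(s)-\bar\mu_{t,m})(\mu_{t'}(s)-\bar\mu_{t',m}).
$$
The terms with $m>M$ total at most $C/M$, and Lemma E.2(i) applies to the others. The covariance therefore equals the second term of (3.1) up to $o_p(1)$.

**Step 3: conclusion.** Lemma E.1(ii) applies to $Z^S$ with $\zeta_i=n^{-1/2}$ and $G_i=H_{a,S_i}$. The covariance is the third term of (3.1).

In the joint characteristic function of the three processes, condition first on $(\mathbf S,\mathbf A)$ and then on $\mathbf S$. The conditional Gaussian limits have nonrandom kernels, so the three limits are independent. Hence $Z_n$ converges weakly to a continuous Gaussian process with kernel $\lim\Omega_n$.

By (A) or by (A.3), $\sum_iW_{a,i}=n-\sum_mmK_m1\{K_{a,m}=0\}=n+o_p(\sqrt n)$. Lemma E.5, applied to the weighted empirical distribution of the $U_i(a)$, now gives
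$$
\sqrt n(\hat q_a(\tau)-q_a(\tau))=q_a'(\tau)Z_n(a,\tau)+o_p(1)\tag{A.4}
$$
uniformly on $\Upsilon$. Subtracting the two arms proves the theorem. ∎

## B Proof of Theorem 4.1

**Part (i).** In case (A), $K=o_p(n)$ by Lemma E.3(ii). Apply Lemma E.6 with $D=0$. Its kernel equals $\Omega_n$ in case (A). In case (B) it equals $\Omega_n+o(1)$, by Lemma E.4(ii) and because $N\to\infty$ in probability. Lemma E.5 and (A.4) finish the proof.

**Part (ii).** Here $\mu_t=0$, and $N$ converges in law to $N_\infty=1+\text{Poisson}(\lambda)$ with all moments bounded. Theorem 3.1 gives
$$
V=\tau(1-\tau)\sum_aq_a'(\tau)^2\,\mathbb E\kappa_a(N_\infty).
$$

Let $Z_n^w$ be $Z_n$ with $W^w$ in place of $W$, and let $\bar g^w_{t,s}$ be the $\xi$-weighted cell average. Then
$$
Z_n^w(t)-Z_n(t)=\frac1{\sqrt n}\sum_sv_{a,s}\big(n^w(s)\bar g^w_{t,s}-n(s)\bar g_{t,s}\big).
$$
Write $m=n(s)$ and $k=n_a(s)\ge1$. The normalized weights in the two cells are independent flat Dirichlet vectors, and they are independent of $n^w(s)\sim\text{Gamma}(m)$. Given the data, the summands are therefore independent and centered, and
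$$
\operatorname{Var}^*\big(n^w(s)\bar g^w_{t,s}\big)=\frac{m(m+1)}{k+1}\cdot\frac1k\sum_{i\in\text{cell}}(g_t(i)-\bar g_{t,s})^2+m\,\bar g_{t,s}^2 .
$$
At $t=(a,\tau)$, the mean of this expression given $(\mathbf S,\mathbf A)$ is
$$
\tau(1-\tau)\Big[\frac{m^2}k-\frac{2m(m-k)}{k(k+1)}\Big].
$$
The bootstrap covariance between the arms is $m\bar g_{t,s}\bar g_{t',s}$, which has conditional mean zero.

Consider any average $n^{-1}\sum_sv_{a,s}v_{a',s}\varphi_s$, where $\varphi_s$ is a statistic of stratum $s$ bounded by a polynomial in $n(s)$. We have $\sum_sn(s)^j=O_p(n)$ for every $j$. Lemma E.4(i) and the Cauchy–Schwarz inequality therefore let us replace $v_{a,s}$ by $I_{a,s}/r_{a,n(s)}$ with error $O_p(n^{-1/2})$. By Chebyshev's inequality, the result is within $o_p(1)$ of its mean given $\mathbf S$, to which Lemma E.2(i) applies after truncating the sizes.

Take $\zeta_s=v_{a,s}n^w(s)/\sqrt n$, and let $G_s$ be the identity or the weighted empirical distribution of the cell. The preceding paragraph verifies the interval condition of Lemma E.1(ii) and identifies the limiting covariance. The Lindeberg condition follows from $\sum_s\mathbb E^*\zeta_s^4=O_p(1/n)$. Also $\sum_iW^w_{a,i}/n\to1$ in probability. Lemma E.5 gives a conditional normal limit with
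$$
V-V^w=\tau(1-\tau)\sum_aq_a'(\tau)^2\sum_m\frac{\mathbb P(N_\infty=m)}{r_{a,m}^2}\,\mathbb E\Big[\frac{2(m-k_{a,m})}{k_{a,m}(k_{a,m}+1)}1\{k_{a,m}\ge1\}\Big].
$$
This is positive because $\mathbb P(0<k_m<m)\to1$. Strata of size one make $V^w$ positive. ∎

## C Proof of Theorem 5.1

We use the following comparison inequality (Chatterjee, 2005; Adler and Taylor, 2007, Theorem 2.2.5). If two centered Gaussian vectors $X,X'$ in $\mathbb R^M$ have covariance matrices that differ by at most $\delta$ in every entry, then
$$
|\mathbb E\max_jX_j-\mathbb E\max_jX_j'|\le2\sqrt{\delta\log M}.\tag{C.1}
$$

There are at most $n/D=o(n)$ large strata. By Lemma E.6, $Z_n^*-Z_n$ converges conditionally to a Gaussian process with kernel $\lim\Omega_n^>$, in the notation of that lemma. It remains to study $\eta^*$.

**Step 1: case (B).** The kernel $\Omega_n^\le$ is positive semidefinite. Its middle term is an average of entrywise products of covariance kernels, and the other two terms are clearly positive semidefinite. Theorem 5.2(i) thus gives
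$$
\delta_n:=\|\tilde\Omega-\Omega_n^\le\|_{\max}\le2\|\hat\Omega-\Omega_n^\le\|_{\max},\qquad \delta_n\log J=o_p(1).
$$
The conditional finite-dimensional laws of $\eta^*$ therefore converge to those with kernel $\lim\Omega_n^\le$.

Apply (C.1) to the vector of increments between grid points in the same arm at distance at most $\varepsilon$. Dudley's bound for the Lipschitz kernel $\Omega_n^\le$ shows that the largest such increment of $\eta^*$ has conditional mean at most
$$
C\sqrt{\varepsilon\log(1/\varepsilon)}+C\sqrt{\delta_n\log J}.
$$
Hence $\eta^*$ is asymptotically equicontinuous and converges conditionally. Finally, $\Omega_n^\le+\Omega_n^>=\Omega_n+o(1)$, by Lemma E.4(ii) and because $D\to\infty$.

**Step 2: case (A).** By Lemma E.3(ii), the fraction $f_n$ of units in small strata is $O_p(2^Dn^{-1/8})$, and $\Omega_n^>=\Omega_n+o(1)$. We show that $\eta^*$ is negligible.

For $\ell\le m\le D$ we have $|\hat h_m|\le f_n$. By the deterministic bound (D.3), the second term of (5.1) is at most $D^26^Df_n=O_p(n^{-1/9})$ in absolute value. The first term is positive semidefinite, so $\tilde\Omega$ is within $O_p(n^{-1/9})$ of it.

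That first term is the conditional covariance of $n^{-1/2}\sum_{s\text{ small}}\epsilon_s\hat X_s$, with $\epsilon_s$ i.i.d. standard normal. On the grid, $\hat g_{t,s}$ and $\hat\mu_{t,m}$ are differences of two distribution functions of $\tau$. Lemmas E.1(i) and E.3(i) bound the expected squared maximum of this process by
$$
\frac Cn\sum_a\sum_{s\text{ small}}n(s)^2(1+v_{a,s}^2)\le CDf_n+\frac Cn\sum_{a,s}n(s)^2(v_{a,s}-1)^2=o_p(1).
$$
By (C.1), applied to the coordinates and their negatives, $\max|\eta^*|=o_p(1)$.

**Step 3: conclusion.** Given the data, $\eta^*$ and $Z_n^*$ are independent. In both cases, $Z_n^*-Z_n+\eta^*$ therefore converges conditionally to the Gaussian process with kernel $\lim\Omega_n$. Lemma E.5 and (A.4) give
$$
\sqrt n(\hat q_a^*(\tau)-\hat q_a(\tau))=q_a'(\tau)(Z_n^*-Z_n+\eta^*)(a,\tau)+o_p(1)
$$
uniformly on $\Upsilon$. This proves the approximation and the claim about the Wald test.

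The supremum norm of a nonzero, continuous, centered Gaussian process has a continuous distribution function (Davydov, Lifshits, and Smorodina, 1998, Theorem 11.1). The coverage statement follows along each subsequence, and hence along the whole sequence. ∎

## D Proof of Theorem 5.2

### D.1 The upper bound

Under Assumption 5, $J$, $D$, and $6^D$ are $n^{o(1)}$. Call an error *negligible* if its maximum over $m\le D$ and $t,t'\in\mathcal T_J$ is $O_p(n^{-1/3})$. An error with mean absolute value at most $Cm^2n^{-1/2}$ is negligible. It remains so after multiplication by a fixed power of $\bar v=O_p(1)$, defined in Lemma E.4(i).

**Step 1: estimated quantiles.** For $A_i=a$, we have $\hat g_t(i)=\tau-1\{U_i(a)\le\hat u_a(\tau)\}$, where $\hat u_a$ is the weighted quantile function of the $U_i(a)$. By Appendix A, their weighted distribution function is uniformly within $O_p(n^{-1/2})$ of the identity. The same then holds for $\hat u_a$.

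With probability tending to one, $\hat g_t(i)$ and $g_t(i)$ thus differ only if $U_i(a)$ is within $n^{-1/2}\log n$ of a grid point. There are $O_p(J\sqrt n\log n)$ such units. Altering one unit changes $n^{-1}\sum_{s\in\mathcal C_m}\hat X_s(t)\hat X_s(t')$, and $\hat h_m$ for $m\ge\ell$, by at most $Cm^2\bar v^3/n$. We may therefore replace $\hat g$ by $g$ with negligible error.

**Step 2: direct estimates.** Lemma E.4(i) and independence across strata give $\mathbb E[|\hat\mu_{t,m}-\bar\mu_{t,m}|\mid\mathbf S]\le CK_m^{-1/2}$. The same bound holds for $v_{a,s}-I_{a,s}/r_{a,m}$. Replacing $\hat X_s$ by
$$
X_s(t)=m\Big[\bar\mu_{t,m}+\frac{I_{a,s}}{r_{a,m}}(\bar g_{t,s}-\bar\mu_{t,m})\Big]
$$
thus changes $n^{-1}\sum_{s\in\mathcal C_m}\hat X_s(t)\hat X_s(t')$ negligibly. Given $\mathbf S$, the $X_s$ are independent and bounded by $Cm$, and
$$
\mathbb E[X_s(t)X_s(t')\mid\mathbf S]=m\Big[\kappa_a(m)c_{t,t'}(s)+\rho_{aa'}(m)(\mu_t(s)-\bar\mu_{t,m})(\mu_{t'}(s)-\bar\mu_{t',m})+m\,\mu_t(s)\mu_{t'}(s)\Big].
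$$

Let $\omega_m$ be (3.1) with $1\{N=m\}$ inserted. Chebyshev's inequality and Lemma E.2(i) show that
$$
\frac1n\sum_{s\in\mathcal C_m}\hat X_s(t)\hat X_s(t')-\omega_m(t,t')-(m-1)h_m(t,t')\quad\text{is negligible.}\tag{D.1}
$$

Given $(\mathbf S,\mathbf A)$, each within-stratum pair average has mean $\mu_t(s)\mu_{t'}(s)$. The same argument, with the indicator that a pair is available in place of $I_{a,s}$, shows that
$$
\hat h_m-h_m\quad\text{is negligible for }\ell\le m\le D.\tag{D.2}
$$
If $\ell=2$, summing over $m$ completes the proof.

**Step 3: extrapolation.** For $z=\sin^2\theta$ we have $\phi(z)=\sin^2(d\theta)/(d\sin\theta)^2$. Hence $\phi(0)=1$ and $0\le\phi(z)\le\min\{1,1/(d^2z)\}$ on $(0,1]$.

All roots of $T_d(1-2z)$ are positive, so the absolute values of its coefficients sum to $T_d(3)\le6^d$. It follows that $\sum_l|\beta_l|(48D)^l\le6^D$. For large $n$ and $j,l\le D$, we have $\gamma_{j,l}\le(4D)^l$. Therefore
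$$
\sum_l|\beta_l|\gamma_{j,l}\le6^D.\tag{D.3}
$$
By (D.2) and (D.3), replacing $\hat h_{m+l}$ by $h_{m+l}$ in the extrapolated terms of (5.1) costs $O_p(n^{-1/4})$.

Let $b_j(p)$ be the binomial$(n-1,p)$ probability of $j$, and let $x=(n-1)p/(1-p)$. Then
$$
h_{j+1}(t,t')=\mathbb E[b_j(p(S))\mu_t(S)\mu_{t'}(S)],\qquad \gamma_{j,l}\,b_{j+l}(p)=b_j(p)\,x^l .
$$
A stratum with $p=1$ contributes zero to all the $h_m$ involved. The remaining error is thus at most
$$
\sup_{0<p<1}\ \sum_{j=1}^{\ell-2}j\,b_j(p)\,|1-P(x)|.\tag{D.4}
$$

If $x\le48D$, then $|1-P(x)|\le\ell\,\phi(x/(48D))\le48\ell^2/(dx)$. Also $\sum_jjb_j(p)\le(n-1)p\le x$. The sum in (D.4) is then at most $48\ell^2/d$.

If $x>48D$, then $|1-P(x)|\le2(x/(8D))^D$ and $b_j(p)x^D\le(4D)^Db_{j+D}(p)$. The sum is then at most $2\ell\,2^{-D}\le48\ell^2/d$. Together with (D.1) and (D.2), this proves (i). ∎

### D.2 The lower bound

**Step 1: two priors on $\mathcal P$.** Let $L=\log n$ and $M=\lceil40L\rceil$. By Markov's polynomial inequality, a polynomial of degree at most $M$ with derivative one at zero has supremum norm at least $L/(2M^2)$ on $[0,L]$. The Hahn–Banach and Carathéodory theorems then give a finitely supported signed measure $\sigma=\sigma_+-\sigma_-$ of total variation at most one, with
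$$
\int\lambda^j\,d\sigma=0\quad(2\le j\le M),\qquad \int\lambda\,d\sigma\ge\frac L{2M^2}.\tag{D.5}
$$
An atom at zero plays no role in (D.5), so we take $\sigma$ to be supported in $(0,L]$. Add mass at $\lambda=1$ to $\sigma_++\sigma_-$ to obtain a probability measure $\nu$.

Under both priors, the strata correspond to the points $\lambda_s$ of a Poisson process with intensity $n\lambda^{-1}\nu(d\lambda)$, counted with multiplicity. In this subsection, sums run over all these strata. Put $p(s)=\lambda_s/\Lambda$, where $\Lambda=\sum_s\lambda_s$.

Under prior $\pm$, the strata generated by the component $\sigma_\pm$ are *active* and receive independent fair signs $\theta_s$. The others have $\theta_s=0$. Labels are assigned by a uniformly random injection into a sufficiently large set, so they carry no information.

For bounded $f$, the sum $n^{-1}\sum_s\lambda_sf(\lambda_s,\theta_s)$ has variance $O(L/n)$. In particular, $\Lambda/n=1+O_p(\sqrt{L/n})$.

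**Step 2: the priors cannot be distinguished.** Let units arrive in stratum $s$ according to a Poisson process of rate $\lambda_s$, and assign treatment in order of arrival. The first $n$ arrivals form the sample. With probability tending to one, they all occur before time $2$.

Record the history on $[0,2]$ of each stratum with at least one arrival: its arrival times, assignments, and outcomes. These histories form a Poisson process. Given $j$ arrivals, a history has a law $R_j^{1}$ if the stratum is active and $R_j^{0}$ otherwise, and neither depends on $\lambda_s$. The two intensities therefore differ by
$$
n\sum_{j\ge1}(R_j^1-R_j^0)\int\frac{2^j\lambda^{j-1}e^{-2\lambda}}{j!}\,d\sigma .
$$

For $j\le2$ there is at most one treated unit, so averaging over the sign gives $R_j^1=R_j^0$. For $j\ge3$, the power series of the integrand contains only powers $\lambda^k$ with $k\ge2$. By (D.5), the total variation of the difference is at most
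$$
2n\sum_{k>M}\frac{4^{k+1}L^k}{(k+1)!}\le8n\sum_{k>M}\Big(\frac e{10}\Big)^k\to0 .
$$
The two Poisson processes, and hence the two samples, can be coupled to agree with probability tending to one.

**Step 3: the variances differ.** For this rule, $\kappa_0=\kappa_1=\kappa$, with $\kappa(1)=\kappa(2)=2$ and $2\le\kappa\le9/4$. Also $\rho_{11}(m)=1\{m=1\}$. Let $w(m)=\kappa(m)-1-1\{m=1\}$. At $t=(1,\frac12)$ we have $c_{t,t}=\frac14-\mu_t^2$, so
$$
\Omega_n(t,t)=\tfrac14\mathbb E\kappa(N)-\mathbb E[w(N)\mu_t(S)^2]-\frac{(\mathbb E[\mu_t(S)1\{N=1\}])^2}{\mathbb P(N=1)},
$$
$$
\Sigma_n(\tfrac12,\tfrac12)=q_1'(\tfrac12)^2\,\Omega_n(t,t)+\tfrac14\mathbb E\kappa(N).
$$

Averaged over the signs, both $(\mathbb E\theta_S)^2$ and $(\mathbb E[\theta_S1\{N=1\}])^2/\mathbb P(N=1)$ are at most $\max_sp(s)=O_p(L/n)$. Hence, up to errors that are uniformly $O_p(n^{-1/3})$ under the prior, $\mu_t(s)=\theta_s/4$, $q_1'(\frac12)=1$, and the last term of $\Omega_n(t,t)$ vanishes. To the same accuracy in total variation, $N-1$ is Poisson$(\lambda_s)$ given $S=s$. Under prior $\pm$, therefore,
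$$
\Sigma_n(\tfrac12,\tfrac12)=C_\nu-\frac1{16}\int\bar w\,d\sigma_\pm+O_p(n^{-1/3}),\qquad \bar w(\lambda)=e^{-\lambda}\sum_{j\ge0}\frac{w(j+1)\lambda^j}{j!},
$$
where $C_\nu$ is the same for both priors.

Since $w(1)=0$ and $w(2)=1$, we have $\bar w(0)=0$ and $\bar w'(0)=1$. The $k$-th Taylor coefficient of $\bar w$ is at most $2^{k+1}/k!$ in absolute value. By (D.5),
$$
\int\bar w\,d\sigma\ge\frac L{2M^2}-o(1/n).
$$
The two priors thus concentrate $\Sigma_n(\frac12,\frac12)$ near values at least $3c/\log n$ apart, for some $c>0$. An estimator accurate to $c/\log n$ with probability at least $\frac12+\varepsilon$ throughout $\mathcal P$ would distinguish the priors, contradicting Step 2.

For $\Omega_n^\le(t,t)$, multiply $w(m)$ and $\kappa(m)$ by $1\{m\le D\}$. This preserves every property of $\bar w$ used above. ∎

## E Technical Lemmas

The first lemma is a version of the functional central limit theorem for monotone processes (compare Pollard, 1990). We include a direct proof.

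**Lemma E.1.** *Let $(\zeta_j,G_j)$ be finitely many independent pairs, where $\zeta_j$ is square integrable and $G_j$ is a possibly random distribution function on $(0,1]$. Let $\mathbb L(u)=\sum_j(\zeta_jG_j(u)-\mathbb E\zeta_jG_j(u))$.*

*(i) $\mathbb E\sup_u\mathbb L(u)^2\le16\sum_j\mathbb E\zeta_j^2$.*

*(ii) In a triangular array, suppose that for every $\varepsilon>0$ and every dyadic interval $\Delta\subseteq(0,1]$,*
$$
\sum_j\mathbb E\zeta_j^21\{|\zeta_j|>\varepsilon\}\to0,\qquad \sum_j\mathbb E\zeta_j^2G_j(\Delta)\le C|\Delta|+o(1).
$$
*Then $\mathbb L$ is asymptotically equicontinuous. Suppose a process on $\mathcal T$ is, in each arm, a fixed finite linear combination of such sums, with terms jointly independent across $j$. If its covariance converges pointwise, it converges weakly to a continuous Gaussian process. The same holds conditionally on a $\sigma$-field, with all limits in probability.*

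*Proof.* For (i), symmetrization with Rademacher signs $\epsilon_j$ costs a factor of $4$. Given the pairs, write $G_j(u)=\mathbb P(V_j\le u)$ with auxiliary variables $V_j$. By Jensen's inequality, it suffices to bound the supremum of $\sum_j\epsilon_j\zeta_j1\{V_j\le u\}$. After sorting the $V_j$, this is a maximal partial sum, and Doob's inequality gives another factor of $4$.

For (ii), partition $(0,1]$ into dyadic intervals of length $\delta$. Apply the same argument with fourth moments on each interval $\Delta$. Given the pairs, the oscillation of the symmetrized process on $\Delta$ has fourth moment at most $C(\sum_j\zeta_j^2G_j(\Delta))^2$. Summing over $\Delta$ and using Hölder's inequality, the expected maximal oscillation of $\mathbb L$ is at most
$$
C\Big(\sum_j\mathbb E\zeta_j^2\Big)^{1/4}\Big(\mathbb E\max_\Delta\sum_j\zeta_j^2G_j(\Delta)\Big)^{1/4}.
$$
By truncation and the Lindeberg condition, each $\sum_j\zeta_j^2G_j(\Delta)$ differs from its mean by $o(1)$ in $L^1$. The display therefore has limit superior at most $C\delta^{1/4}$.

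Finite-dimensional convergence is the Lindeberg–Feller theorem. The conditional version follows by passing to almost surely convergent subsequences. ∎

**Lemma E.2.** *Let $\varphi,\varphi'$ be nonrandom functions bounded by one, with averages $\bar\varphi_m,\bar\varphi_m'$ over $\mathcal C_m$.*

*(i) With errors at most $Cmn^{-1/2}$ in $L^2$,*
$$
\frac mn\sum_{s\in\mathcal C_m}\varphi(s)\simeq\mathbb E[\varphi(S)1\{N=m\}],
$$
$$
\frac mn\sum_{s\in\mathcal C_m}(\varphi(s)-\bar\varphi_m)(\varphi'(s)-\bar\varphi'_m)\simeq\mathbb P(N=m)\operatorname{Cov}(\varphi(S),\varphi'(S)\mid N=m).
$$

*(ii) For any convergent sequence $b(m)$, $n^{-1}\sum_sn(s)b(n(s))\varphi(s)=\mathbb E[b(N)\varphi(S)]+o_p(1)$.*

*Proof.* The first sum in (i) equals $n^{-1}\sum_i\varphi(S_i)1\{n(S_i)=m\}$, so it has the stated mean. Changing one $S_i$ changes it by at most $2m/n$, and the Efron–Stein inequality bounds its variance. The second statement follows because $(x,y,z)\mapsto xy/z$ is Lipschitz on $\{|x|,|y|\le z\}$.

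For (ii), a constant $b$ gives an i.i.d. average. If $b(m)\to0$, the terms with $m>M$ total at most $\sup_{m>M}|b(m)|$, and (i) handles the rest. ∎

For a set $\mathcal L$ of occupied strata, define
$$
R_a(\mathcal L)=\sum_{s\in\mathcal L}\Big\{\sum_{i:S_i=s}\Big(W_{a,i}-\frac{1\{A_i=a\}}{\pi_a(s)}\Big)^2+n(s)(v_{a,s}-1)^2+|n_a(s)-\pi_a(s)n(s)|\Big\}.
$$

**Lemma E.3.** *In case (A):*

*(i) $\sum_sn(s)|v_{a,s}-1|=o_p(\sqrt n)$, and hence $\sum_sn(s)^2(v_{a,s}-1)^2=o_p(n)$.*

*(ii) $\mathbb P(N\le D)\le C2^Dn^{-1/8}$ for every $D$. In particular, $K=o_p(n)$.*

*(iii) $R_a(\mathcal L)=o_p(n)$ for every $\mathcal L$.*

*Proof.* Part (i) follows from $\sum_{s\in\mathcal C_m}|v_{a,s}-1|\le2(K_m-K_{a,m})$.

For (ii), a stratum of size one has an empty cell, so $K_1=o_p(\sqrt n)$. Lemma E.2(i) then gives $\mathbb E(1-p(S))^{n-1}=\mathbb EK_1/n=O(n^{-1/2})$. Since $1-p/2\le\max\{(1-p)^{1/4},3/4\}$, Jensen's inequality yields
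$$
\mathbb P(N\le D)\le2^D\,\mathbb E2^{-(N-1)}=2^D\,\mathbb E(1-p(S)/2)^{n-1}\le C2^Dn^{-1/8}.
$$

For (iii), part (i) controls the middle term of $R_a$ and the effect of $v_{a,s}$ on the weights. The second condition in (A) then controls the first term. By the Cauchy–Schwarz inequality, it also controls the last term over nonempty cells. Empty cells contribute $o_p(\sqrt n)$ to that term. ∎

**Lemma E.4.** *In case (B):*

*(i) $\inf_mr_{a,m}>0$, $1-r_{a,m}\le C/m^2$, and*
$$
\mathbb E\Big[1\{K_{a,m}\ge1\}\Big(\frac{K_m}{K_{a,m}}-\frac1{r_{a,m}}\Big)^2\,\Big|\,\mathbf S\Big]\le\frac{C(1-r_{a,m})}{K_m}\qquad(K_m\ge1).
$$
*For $m\ge m_0$, the same statements hold with $I_{a,s}$ replaced by the indicator that $s$ contains two distinct units in arms $a$ and $a'$. The maximum $\bar v$ of all these ratios $K_m/K_{a,m}$ with nonzero denominator is $O_p(1)$.*

*(ii) $\kappa_a(m)\to1/\pi_a$ and $|\rho_{aa'}(m)|\le C/m$. With $W^\circ$ as in (A.1),*
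$$
\mathbb E\Big[\sum_{i:S_i=s}\Big(W^\circ_{a,i}-\frac{1\{A_i=a\}}{\pi_a}\Big)^2\,\Big|\,\mathbf S\Big]\le C,\qquad \mathbb E\sum_i(W_{a,i}-W^\circ_{a,i})^2=O(\log n).
$$

*(iii) If $\mathcal L$ is determined by $\mathbf S$ and $|\mathcal L|=o_p(n)$, then $R_a(\mathcal L)=o_p(n)$.*

*Proof.* Write $k=k_{a,m}$ and $r=r_{a,m}$. The moment condition gives
$$
\mathbb P(k<\pi_am/2)\le C/m^2.\tag{E.1}
$$
With positivity for each $m$, this proves the bounds on $r$ and on the pair probabilities.

Given $\mathbf S$, $K_{a,m}$ is binomial$(K_m,r)$. On $\{K_{a,m}\ge rK_m/2\}$, the difference in (i) is at most $C|K_{a,m}-rK_m|/K_m$. On the complement it is at most $CK_m$. The complement has probability at most $C(1-r)/K_m^3$, because the sixth central moment of $K_{a,m}$ is at most $CK_m^3(1-r)$. This proves the display in (i), and summing it over $m$ gives $\bar v=O_p(1)$.

For (ii), split according to the event in (E.1). This gives $\mathbb E[1\{k\ge1\}m/k]\to1/\pi_a$ and $\mathbb E[1\{k\ge1\}(k-\pi_am)^2/k]\le C$. The claims about $\kappa_a$ and $\rho_{aa'}$ follow, using (i). The first displayed bound follows from
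$$
k\Big(\frac m{rk}-\frac1{\pi_a}\Big)^2\le\frac{2m^2}k\Big(\frac1r-1\Big)^2+\frac{2(k-\pi_am)^2}{\pi_a^2k}.
$$
Given $\mathbf S$ and $I_{a,s}=1$, the count $n_a(s)$ is independent of $K_{a,m}$. By (i), $\mathcal C_m$ thus contributes at most $Cm(1-r)\le C/m$ to the second displayed expectation.

Finally, (i) and (ii) give $\mathbb E[R_a(\mathcal L)\mid\mathbf S]\le C(\log n+|\mathcal L|+\sqrt{n|\mathcal L|})$, which proves (iii). ∎

**Lemma E.5.** *Let $\mathbb F_n$ be random distribution functions on $[0,1]$. Suppose $z_n(u)=\sqrt n(u-\mathbb F_n(u))$ is uniformly $O_p(1)$ and asymptotically equicontinuous, and $\sup_\Upsilon|\eta_n|=O_p(1)$. Under Assumption 3, uniformly on $\Upsilon$,*
$$
\sqrt n\Big(q_a\big(\mathbb F_n^{-1}(\tau+n^{-1/2}\eta_n(\tau))\big)-q_a(\tau)\Big)=q_a'(\tau)\big(z_n(\tau)+\eta_n(\tau)\big)+o_p(1).
$$

*Proof.* Let $u_\pm=\tau+n^{-1/2}(z_n(\tau)+\eta_n(\tau)\pm\varepsilon)$. Equicontinuity gives $\mathbb F_n(u_\pm)=\tau+n^{-1/2}(\eta_n(\tau)\pm\varepsilon+o_p(1))$ uniformly. With probability tending to one, the inverse therefore lies in $[u_-,u_+]$ for all $\tau\in\Upsilon$. Now apply the mean value theorem to $q_a$. ∎

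**Lemma E.6.** *Suppose Assumptions 1–4 hold. Let $0\le D=o(\log n)$, and suppose $\mathcal L=\{s:n(s)>D\}$ satisfies $|\mathcal L|=o_p(n)$. Let $W^*$ equal $W^w$ on $\mathcal L$ and $W$ elsewhere, and put $Z_n^*(t)=n^{-1/2}\sum_iW^*_{a,i}g_t(i)$. Then $\sum_iW^*_{a,i}/n\to1$ in probability. Given the data, $Z_n^*-Z_n$ converges weakly in probability to a continuous Gaussian process with kernel $\lim\Omega_n^>$, where*
$$
\Omega_n^>(t,t')=\mathbb E\Big[1\{N>D\}\Big(\frac{c_{t,t'}(S)}{\pi_a(S)}+\mu_t(S)\mu_{t'}(S)\Big)\Big].
$$

*Proof.* By Lemmas E.3 and E.4, $R_a(\mathcal L)=o_p(n)$. The sum $\sum_i(W^*_{a,i}-W_{a,i})=\sum_{s\in\mathcal L}v_{a,s}(n^w(s)-n(s))$ is conditionally centered with variance $O_p(n)$. This gives the first claim.

Let $w_s=v_{a,s}n(s)/n_a(s)$ be the common weight in cell $(a,s)$, with $w_s=0$ for an empty cell. Then
$$
\sum_{s\in\mathcal L}w_s^2\le C|\mathcal L|+2R_a(\mathcal L)=o_p(n).\tag{E.2}
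$$

**Step 1: linearization.** Fix $s\in\mathcal L$, and write $m=n(s)$ and $k=n_a(s)$. Let $\bar\xi$ and $\bar\xi'$ be the averages of the $\xi_i$ in cell $(a,s)$ and in the other cell. For $i$ in cell $(a,s)$, put
$$
e_i=v_{a,s}\frac{m-k}k(\bar\xi'-\bar\xi)\Big(\frac{\xi_i}{\bar\xi}-1\Big),
$$
with $e_i=0$ if $k=m$. Set $e_i=0$ when $A_i\ne a$. Direct calculation gives
$$
\sqrt n(Z_n^*-Z_n)(t)=\sum_{i:S_i\in\mathcal L}(\xi_i-1)\big[W_{a,i}(g_t(i)-\bar g_{t,S_i})+v_{a,S_i}\bar g_{t,S_i}\big]-\sum_{i:S_i\in\mathcal L}e_i1\{U_i(a)\le u\}.\tag{E.3}
$$

Within the cell, $\sum_i(\xi_i/\bar\xi-1)^2$ is at most $4\sum_i\xi_i^2$ when $\bar\xi\ge\frac12$, and it is always at most $k^2$. By positivity, $\mathbb P(\bar\xi<\frac12)\le e^{-ck}$ for some $c>0$. For $1\le k<m$, the fourth moment condition gives $\mathbb E[(\bar\xi'-\bar\xi)^2\sum_i\xi_i^2]\le Cm/(m-k)$. Together these bounds imply $\mathbb E^*\sum_{i\in\text{cell}}e_i^2\le Cw_s^2$.

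Condition on the data and on the unordered values of the $\xi_i$ in every cell. The $e_i$ in different cells are then independent uniform permutations of lists that sum to zero. Such variables are negatively associated (Joag-Dev and Proschan, 1983). Centered negatively associated variables satisfy $\mathbb E\max_j(\sum_{i\le j}e_i)^2\le C\sum_i\mathbb Ee_i^2$ (Shao, 2000, Theorem 2). Sorting the units by $U_i(a)$ and using (E.2), the last sum in (E.3) is uniformly $o_p(\sqrt n)$.

**Step 2: the linear term.** By Lemma E.1(i) and $R_a(\mathcal L)=o_p(n)$, the bracket in (E.3) may be replaced by the bounded quantity
$$
\psi_t(i)=\frac{1\{A_i=a\}}{\pi_a(S_i)}\big(g_t(i)-\bar g_{t,S_i}\big)+\bar g_{t,S_i}.
$$
For each $t$, (E.2) gives
$$
\mathbb E\Big[\sum_{s\in\mathcal L}n(s)(\bar g_{t,s}-\mu_t(s))^2\,\Big|\,\mathbf S,\mathbf A\Big]\le\sum_{s\in\mathcal L}w_s+R_a(\mathcal L)=o_p(n).\tag{E.4}
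$$

The function $\psi_t(i)$ is a combination, with bounded coefficients, of three distribution functions of $u$. These are $u$ itself, $1\{U_i(a)\le u\}$, and $u-\bar g_{t,S_i}$. By the law of large numbers and (E.4), the masses that each assigns to $\Delta$ sum over $i$ to at most $n|\Delta|+o_p(n)$. Lemma E.1(ii) therefore applies given the data.

The conditional covariance is $n^{-1}\sum_{i:S_i\in\mathcal L}\psi_t(i)\psi_{t'}(i)$. By (E.4), we may replace $\bar g$ by $\mu$ in it. The terms are then bounded and independent given $(\mathbf S,\mathbf A)$, and their normalized sum has conditional mean
$$
\frac1n\sum_{s\in\mathcal L}\Big[\frac{n_a(s)}{\pi_a(s)^2}c_{t,t'}(s)+n(s)\mu_t(s)\mu_{t'}(s)\Big].
$$
This equals $\Omega_n^>(t,t')+o_p(1)$, by $R_a(\mathcal L)=o_p(n)$, the law of large numbers, and Lemma E.2(i) summed over $m\le D$. ∎

## References

Adler, R. J., and J. E. Taylor (2007). *Random Fields and Geometry*. Springer.

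Bai, Y., J. P. Romano, and A. M. Shaikh (2022). Inference in experiments with matched pairs. *Journal of the American Statistical Association* 117, 1726–1737.

Bickel, P. J., and D. A. Freedman (1984). Asymptotic normality and the bootstrap in stratified sampling. *Annals of Statistics* 12, 470–482.

Bugni, F. A., I. A. Canay, and A. M. Shaikh (2018). Inference under covariate-adaptive randomization. *Journal of the American Statistical Association* 113, 1784–1796.

Bugni, F. A., I. A. Canay, and A. M. Shaikh (2019). Inference under covariate-adaptive randomization with multiple treatments. *Quantitative Economics* 10, 1747–1785.

Chatterjee, S. (2005). An error bound in the Sudakov–Fernique inequality. arXiv:math/0510424.

Davydov, Y. A., M. A. Lifshits, and N. V. Smorodina (1998). *Local Properties of Distributions of Stochastic Functionals*. American Mathematical Society.

Firpo, S. (2007). Efficient semiparametric estimation of quantile treatment effects. *Econometrica* 75, 259–276.

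Good, I. J., and G. H. Toulmin (1956). The number of new species, and the increase in population coverage, when a sample is increased. *Biometrika* 43, 45–63.

Jiang, L., X. Liu, P. C. B. Phillips, and Y. Zhang (2024). Bootstrap inference for quantile treatment effects in randomized experiments with matched pairs. *Review of Economics and Statistics* 106, 542–556.

Jiang, L., P. C. B. Phillips, Y. Tao, and Y. Zhang (2023). Regression-adjusted estimation of quantile treatment effects under covariate-adaptive randomizations. *Journal of Econometrics* 234, 758–776.

Joag-Dev, K., and F. Proschan (1983). Negative association of random variables with applications. *Annals of Statistics* 11, 286–295.

Little, R. J. A. (1986). Survey nonresponse adjustments for estimates of means. *International Statistical Review* 54, 139–157.

Parzen, M. I., L. J. Wei, and Z. Ying (1994). A resampling method based on pivotal estimating functions. *Biometrika* 81, 341–350.

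Pollard, D. (1990). *Empirical Processes: Theory and Applications*. Institute of Mathematical Statistics.

Shao, Q.-M. (2000). A comparison theorem on moment inequalities between negatively associated and independent random variables. *Journal of Theoretical Probability* 13, 343–356.

Tao, Y., and L.-X. Zhang (forthcoming). Statistical inference on quantile treatment effect under covariate-adaptive randomization. *Statistica Sinica*, doi:10.5705/ss.202025.0214.

Wu, Y., and P. Yang (2019). Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Annals of Statistics* 47, 857–883.

Xin, J., H. Liu, and W. Ma (2024). Inference under covariate-adaptive randomization with many strata. arXiv:2405.18856.

Zeng, Z., S. Balakrishnan, Y. Han, and E. H. Kennedy (2024). Causal inference with high-dimensional discrete covariates. arXiv:2405.00118.

Zhang, Y., and X. Zheng (2020). Quantile treatment effects and bootstrap inference under covariate-adaptive randomization. *Quantitative Economics* 11, 957–982. arXiv:1812.10644.
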